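# Discretizing continuous frames in coorbit spaces without an oscillation condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasier and Rauhut proved that a continuous frame can be sampled to give Banach frames and atomic decompositions of its coorbit spaces if its reproducing kernel is integrable and has small oscillation. We remove the oscillation hypothesis. Under integrability alone, one sequence of points with equal weights discretizes the coorbits of $L^p_w$ for all $p$ in a prescribed compact subset of $(1,\infty)$ and all subcritical weights $w$. With unequal weights, or with finite but arbitrarily large oscillation, we also reach the endpoints. An example shows that the restriction on $p$ and the exponential growth of our sampling density are both necessary.

## 1. Setting and known results

We keep the standing assumptions of [FR]. The space $X$ is locally compact, Hausdorff and $\sigma$-compact, and $\mu$ is a Radon measure of full support. We write $dx$ for $d\mu(x)$. The family $\{\psi_x\}_{x\in X}$ is a bounded, weakly continuous frame for a separable Hilbert space $\mathcal H\ne0$, with frame operator $S$. Put
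$$\phi_x=S^{-1/2}\psi_x,\qquad R(x,y)=\langle\phi_y,\phi_x\rangle,\qquad R_x=R(\cdot,x).$$
We identify kernels with integral operators, so that $R=R^*=R^2$.

The weight $m$ is continuous, symmetric, bounded on the diagonal, and satisfies $1\le m(x,y)\le m(x,z)m(z,y)$. For a kernel $G$ let
$$\|G\|_m=\max\Big\{\operatorname*{ess\,sup}_x\int|G|m\,dy,\ \operatorname*{ess\,sup}_y\int|G|m\,dx\Big\}.$$
We assume $K:=\|R\|_m<\infty$. Note that $K\geq1$. Put $b=\sup_xR(x,x)$, $\kappa=2\sup_xm(x,x)$, and $v=m(\cdot,o)$ for a fixed $o\in X$.

An *$m$-space* is a nontrivial solid Banach function space $Y\hookrightarrow L^1_{\rm loc}$ with $\|GF\|_Y\le\|G\|_m\|F\|_Y$. These are conditions (Y1) and (Y2) of [FR]. An example is $L^p_w$, with norm $\|Fw\|_p$, where $w>0$ is *$m$-moderate*, meaning $w(x)\le m(x,y)w(y)$.

The coorbit spaces $\mathrm{Co}\,Y$ and $\widetilde{\mathrm{Co}}\,Y$ are normed by $\|Vf\|_Y$ and $\|Wf\|_Y$, where $Vf(x)=\langle f,\psi_x\rangle$ and $Wf(x)=\langle f,S^{-1}\psi_x\rangle$. If $R(Y)\subset L^\infty_{1/v}$, then $V$ and $W$ map these spaces isometrically onto $R(Y)$ [FR, Proposition 3.7].

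**The Fornasier–Rauhut theorem.** Consider a countable covering of $X$ by relatively compact Borel sets $\Omega_j$ with
$$\sup_x\sum_j\chi_{\Omega_j}(x)<\infty,\qquad \inf_j\mu(\Omega_j)>0,\qquad C_\Omega:=\sup_j\sup_{\Omega_j\times\Omega_j}m<\infty.\tag{1}$$
The moderate admissible coverings used in [FR] have these properties. Define
$$\operatorname{osc}(x,y)=\sup\{|R(x,y)-R(x,z)|:\ y,z\in\Omega_j\text{ for some }j\}.$$
The main result of [FR], Theorem 5.7, assumes a moderate admissible covering with
$$\|\operatorname{osc}\|_m<\delta,\qquad \delta\,\big(K+\max\{C_\Omega K,K+\delta\}\big)\le1.\tag{2}$$
It concludes that any points $x_j\in\Omega_j$ give a Banach frame $\{\psi_{x_j}\}$ for $\mathrm{Co}\,Y$ and an atomic decomposition of $\widetilde{\mathrm{Co}}\,Y$, for every $m$-space $Y$.

**Later work.**

* Rauhut–Ullrich [RU], Kempka–Schäfer–Ullrich [KSU], Holighaus–Balazs [HB] and Holighaus–Voigtlaender [HV] allow more general spaces and coverings, and a phase factor in the oscillation. Their discretization theorems still require small oscillation.
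* Freeman and Speegle [FS] proved that every bounded continuous frame can be sampled to a frame. Bownik [Bo] showed that the frame operator can be almost preserved, up to a scalar. These results need no oscillation condition, but concern only $\mathcal H=\mathrm{Co}\,L^2$.
* Dai and Kosov [DK1, DK2] discretize unweighted $L^p$ norms, with equal weights, on $N$-dimensional spaces satisfying a Nikolskii inequality. They use $O(N)$ points for $p\le2$ and $O(N^{p/2})$ points for $p>2$. These are norm inequalities, and do not provide atomic decompositions or uniformly bounded linear reconstruction.

## 2. New results

For countably many points $x_i\in X$, with repetitions allowed, and weights $c_i>0$, define
$$AF=(RF(x_i))_i,\qquad Da=\sum_ic_ia_iR_{x_i},\qquad U=DA.$$
The operator $U$ has the Hermitian kernel $\sum_ic_iR(x,x_i)R(x_i,y)$.

Let $0<\varepsilon<1$, and let $Y_d$ be a solid Banach sequence space containing the finite sequences. We call $(x_i,c_i)$ an **$\varepsilon$-discretization** of $Y$ if

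* $A:Y\to Y_d$ and $D:Y_d\to Y$ are bounded, also with $|R|$ in place of $R$, and
* $\|U-R\|_{Y\to Y}\le\varepsilon$.

In each theorem below this yields the conclusions of the Fornasier–Rauhut theorem: a Banach frame, an atomic decomposition, and a dual family independent of $Y$ (Proposition 6).

The main theorem uses only the standing assumptions.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $0<\theta,\varepsilon<1$ and*
$$\lambda\ge b\,(C\kappa K/\varepsilon)^{10/(1-\theta)}.$$
*Then there are points $x_i$ such that $(x_i,1/\lambda)$ is an $\varepsilon$-discretization of $L^p_w$, simultaneously for all $p$ with $|2/p-1|\le\theta$ and all $m^\theta$-moderate $w$. The sequence norm is*
$$\|a\|_{Y_d}=\Big(\lambda^{-1}\sum_i|a_i|^pw(x_i)^p\Big)^{1/p},$$
*and $\|A\|,\|D\|\le4\kappa K$.*

The next two theorems cover all $m$-spaces.

**Theorem 2.** *Suppose that $|R|m$ is bounded, and let $0<\varepsilon<1$. There is a countable partition of $X$, up to a null set, into relatively compact sets $Q_i$ of positive measure with the following property. For every choice of $x_i\in Q_i$, the family $(x_i,\mu(Q_i))$ is an $\varepsilon$-discretization of every $m$-space $Y$, with $\|a\|_{Y_d}=\|\sum_ia_i\chi_{Q_i}\|_Y$.*

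Boundedness of $|R|m$ is automatic for $m=1$, and after replacing any $m$ by $m^\alpha$ with $\alpha<1$ (Lemma 5). It also follows from (1) and (2), by (9) below.

**Theorem 3.** *Suppose that (1) holds and that $\|\operatorname{osc}\|_m$ is finite. There is a constant $C_0$ such that, for $0<\varepsilon<1$ and every integer $L\ge C_0\varepsilon^{-2}$, one can choose $L\lceil\mu(\Omega_j)\rceil$ points in each $\Omega_j$, and weights in $[1/(C_0L),1/L]$, forming an $\varepsilon$-discretization of every $m$-space $Y$. The sequence norm is $\|\sum_j\bar a_j\chi_{\Omega_j}\|_Y$, where $\bar a_j$ is the mean of $|a_i|$ over the points chosen for $\Omega_j$.*

The strengths of these three theorems cannot be combined.

**Theorem 4.** *There is a frame satisfying the standing assumptions with $m=1$ and having the following property. If $\{\psi_{x_i}\}$ has Bessel bound $L\ge1$ and $1+\log_2L<p\le\infty$, then some nonzero $F\in R(L^p)$ vanishes at every $x_i$. Consequently, for this frame:*

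1. *Neither $L^1$ nor $L^\infty$ has an equal-weight discretization with sequence space $\ell^1$, respectively $\ell^\infty$.*
2. *The conclusion of Theorem 1 forces $\lambda\ge2^{2/(1-\theta)-2}$, and no single sequence works for all $1<p<\infty$.*
3. *In Theorem 2 one cannot have $\inf_i\mu(Q_i)>0$.*

The points in Theorems 1 and 3 are specially selected, unlike those in [FR] and Theorem 2. We do not decide whether $m^\theta$ can be replaced by $m$ in Theorem 1 while keeping the same range of $p$.

The proof of Theorem 1 uses a recent theorem of Akbas and Sra, which builds on the solution of the Komlós problem by Guo, Fang and Lu. Theorems 2–4 are independent of it.

**Signing theorem** ([AS, §3.1, variance–Frobenius coloring criterion]; also a consequence of [AS, Theorem 1.1]). *There is an absolute constant $C$ such that any real symmetric matrices $Z_1,\dots,Z_n$ admit signs $\sigma_i=\pm1$ with*
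$$\Big\|\sum_i\sigma_iZ_i\Big\|\le C\Big(\Big\|\sum_iZ_i^2\Big\|+\max_i\operatorname{tr}Z_i^2\Big)^{1/2}.$$

Identifying $\mathbb C^d$ with $\mathbb R^{2d}$ extends this to Hermitian operators of finite rank.

The main new step is Proposition 7. We round the weights of a fine discretization repeatedly. Instead of preserving the uniform column bound in Schur's test, we preserve a high moment of the column sums around each surviving point. The change in this moment is controlled by a Hilbert space norm, so one signing controls both the moment and the frame operator.

## 3. Preliminaries

**Lemma 5.**

(a) *For every $x$, $\int|R(x,y)|m(x,y)\,dy\le K$.*

(b) *For $0\le\alpha<1$, $|R|m^\alpha\le b(2K)^{1/(1-\alpha)}$.*

(c) *If $|R|m$ is bounded and $Y$ is an $m$-space, then for all $x\in X$ and $F\in Y$,*
$$\int|R(x,y)F(y)|\,dy\le C_Y\,v(x)\|F\|_Y.\tag{3}$$

*Proof.* (a) Let $|g|\le1$ be measurable with compact support. The function
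$$x\mapsto\int R(x,y)m(x,y)g(y)\,dy=\Big\langle\int m(x,y)g(y)\phi_y\,dy,\ \phi_x\Big\rangle$$
is continuous, since the first entry is norm continuous and the second is bounded and weakly continuous. Its modulus is at most $K$ almost everywhere, hence everywhere. Take the supremum over $g$.

(b) Suppose $|R|m^\beta\le B$ with $0\le\beta<1$. For $s,t\ge1$ we have $(st)^{(1+\beta)/2}\le st^\beta+s^\beta t$. Apply this with $s=m(x,z)$ and $t=m(z,y)$ in the identity $R(x,y)=\int R(x,z)R(z,y)\,dz$. By (a),
$$|R|m^{(1+\beta)/2}\le2KB.$$
Starting from $|R|\le b$, we get $|R|m^{1-2^{-j}}\le b(2K)^j$. Take $j=\lceil\log_2\frac1{1-\alpha}\rceil\le\frac1{1-\alpha}$.

(c) Fix a compact set $Q$ of positive measure. Since $m(z,y)\le v(z)v(x)m(x,y)$, the kernel $G(z,y)=\chi_Q(z)|R(x,y)|$ satisfies $\|G\|_m\le C'v(x)$, with $C'$ independent of $x$. Apply $G$ to $|F|$ and use $Y\hookrightarrow L^1_{\rm loc}$. ∎

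Estimate (3) gives $R(Y)\subset L^\infty_{1/v}$ and defines each $F=RF\in R(Y)$ at every point. It holds for the spaces in Theorem 1, by (b) and by (c) applied to $m^\theta$.

The next proposition is the Neumann series argument of [FR].

**Proposition 6.** *Let $(x_i,c_i)$ be an $\varepsilon$-discretization of an $m$-space $Y$ satisfying (3). There are $e_i\in\mathrm{Co}\,Y$, independent of $Y$, such that for $f\in\mathrm{Co}\,Y$ and $g\in\widetilde{\mathrm{Co}}\,Y$,*
$$f=\sum_ic_i\langle f,\psi_{x_i}\rangle e_i,\qquad \|f\|\asymp\|(\langle f,\psi_{x_i}\rangle)_i\|_{Y_d},$$
$$g=\sum_ic_i\langle g,e_i\rangle\psi_{x_i},\qquad \|g\|\asymp\|(\langle g,e_i\rangle)_i\|_{Y_d}.$$
*Here $\langle g,e_i\rangle=\int Wg\,\overline{Ve_i}$. Both synthesis maps are bounded on $Y_d$. The series converge unconditionally in the weak-$*$ topology of [FR], and in norm if the finite sequences are dense in $Y_d$.*

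*Proof.* By Fubini's theorem, $RD=D$. Thus $U$ maps $R(Y)$ into itself, and is invertible there with $U^{-1}=\sum_{n\ge0}(R-U)^n$. For $F\in R(Y)$,
$$F=U^{-1}D(AF)=D(AU^{-1}F).$$
This gives $\|F\|_Y\asymp\|AF\|_{Y_d}\asymp\|AU^{-1}F\|_{Y_d}$.

The kernel $R-U$ is Hermitian and its modulus acts boundedly on $Y$. By (3) and Fubini's theorem, for $F\in Y$,
$$\big(R(R-U)^nF\big)(x)=\int F\,\overline{(R-U)^nR_x}.$$
The left side has modulus at most $C_Yv(x)\varepsilon^n\|F\|_Y$. By solidity, the same bound holds for the integral of the absolute value. With $E_x=\sum_n(R-U)^nR_x$, we obtain the absolutely convergent formula
$$U^{-1}F(x)=\int F\overline{E_x}\qquad(F\in R(Y)).$$
Define $e_i$ by $Ve_i=E_{x_i}=U^{-1}R_{x_i}$. Since $W\psi_{x_i}=R_{x_i}$, taking $F=Vf$ and $F=Wg$ gives the stated identities.

Norm convergence follows from boundedness of $D$ when the finite sequences are dense. In general, the partial sums of $Da$ are dominated by an element of $Y$. So the partial sums of $Da$ and of $U^{-1}Da$ are bounded in $L^\infty_{1/v}$ and converge at every point. This is weak-$*$ convergence by [FR, Lemma 3.6(b)]. ∎

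## 4. Proof of Theorem 2

Let $B=\sup|R|m$ and $\delta=\varepsilon/(3K)$. By continuity of $m$, we can partition $X$ into countably many relatively compact Borel sets $X_n$ with $m\le\kappa$ on $X_n\times X_n$.

Each $R_x$ lies in $L^1_v$. All these functions are measurable for the $\sigma$-algebra generated by $v$, the sets $X_n$, and the coordinates of $y\mapsto\phi_y$ in an orthonormal basis. This $\sigma$-algebra is countably generated, so $\{R_x\}$ is separable in $L^1_v$. The functions $x\mapsto\|R_x-R_{x'}\|_{L^1_v}$ are measurable by Tonelli's theorem.

Choose $\delta_n>0$ so small that $\rho=v\sum_n\delta_n\chi_{X_n}$ satisfies $\rho\le\delta$ and $B\int\rho\le\delta$. Split each $X_n$ into countably many Borel sets on which $\|R_x-R_{x'}\|_{L^1_v}\le\delta_n$. Discard the null sets and call the remaining sets $Q_i$.

Given $x_i\in Q_i$, put $\widetilde R(x,y)=R(x_i,y)$ for $x\in Q_i$. Fix such an $x$ and let $F=R_{x_i}-R_x$. Then
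$$|\widetilde R-R|(x,y)\,m(x,y)\le v(x)v(y)|F(y)|.$$
The integral of the right side in $y$ is at most $\rho(x)\le\delta$. Since $F=RF$, we also have
$$v(y)|F(y)|\le\int|R(y,z)|m(y,z)\,v(z)|F(z)|\,dz\le B\|F\|_{L^1_v}.$$
Hence $|\widetilde R-R|(x,y)\,m(x,y)\le B\rho(x)$, whose integral in $x$ is at most $\delta$. Therefore $\|\widetilde R-R\|_m\le\delta$.

With $c_i=\mu(Q_i)$,
$$\sum_i(AF)_i\chi_{Q_i}=\widetilde RF,\qquad Da=\widetilde R^*\sum_ia_i\chi_{Q_i},\qquad U=\widetilde R^*\widetilde R.$$
So $A$ and $D$ are bounded, also with absolute values, and $\|U-R\|_m\le2K\delta+\delta^2\le\varepsilon$. ∎

Since $m\le\kappa$ on $Q_i\times Q_i$, this construction also gives, for almost every $y$,
$$\sum_i\mu(Q_i)|R(x_i,y)|m(x_i,y)\le\kappa\|\widetilde R\|_m\le2\kappa K.\tag{4}$$

## 5. Rounding to equal weights

Write $\phi\otimes\phi$ for the operator $f\mapsto\langle f,\phi\rangle\phi$.

**Proposition 7.** *There is an absolute constant $C$ with the following property. Let $c_i>0$, $\phi_i\in\mathcal H$ and measurable $T_i:X\to[0,1]$ be countable families with*
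$$\|\phi_i\|\le1,\qquad\Big\|\sum_ic_i\,\phi_i\otimes\phi_i\Big\|\le2,\qquad\int T_i\le1,\qquad\sum_ic_iT_i\le1\ \text{ a.e.}$$
*Let $r\ge2$, $0<\delta<1$ and $\lambda\ge C\max\{4^r,\delta^{-2}\}$. Then there are $a_i\in\lambda^{-1}\mathbb Z_{\ge0}$ such that*
$$\Big\|\sum_i(a_i-c_i)\,\phi_i\otimes\phi_i\Big\|\le\delta,\tag{5}$$
$$\int T_j\Big(\sum_ia_iT_i\Big)^r\le2\qquad\text{whenever }a_j>0.\tag{6}$$

We round one binary digit at a time, as in [LSV]. Iterated halving was applied to frames in [NOU, FS, Bo].

*Proof.* **Step 1: finite families.** Round each $c_i$ down to a multiple of $2^{-N}/\lambda$, with $N$ so large that $\sum_ic_i\phi_i\otimes\phi_i$ changes by at most $\delta/2$. For $\eta=2^{-N}/\lambda,\dots,2^{-1}/\lambda$ in turn, we replace the current weights $a_i\in\eta\mathbb Z_{\ge0}$ by weights $a_i'\in2\eta\mathbb Z_{\ge0}$.

At a given stage put
$$P=\{i:a_i>0\},\qquad G=\sum_ia_i\,\phi_i\otimes\phi_i,\qquad h=\sum_ia_iT_i,\qquad H=\max_{j\in P}\int T_jh^r,$$
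with $H=0$ if $P$ is empty. Initially $\|G\|\le2$ and $H\le1$. Assume inductively that $\|G\|\le3$ and $H\le2$. Since $\int T_j\le1$, Hölder's inequality gives $\int T_jh^{r-1}\le2$ for $j\in P$. Also $\eta\sum_{i\in P}T_i\le h$, because $a_i\ge\eta$ on $P$.

Let $J\subset P$ be the set of indices for which $a_i/\eta$ is odd. For $i\in J$ and $j\in P$ define
$$\xi_{ij}=\eta\,T_i\,(T_jh^{r-2})^{1/2}\in L^2(\mu).$$
Using $T_i^2\le T_i$, we get
$$\sum_{i\in J}\|\xi_{ij}\|_2^2\le\eta\int T_jh^{r-1}\le2\eta,\qquad
\sum_{j\in P}\|\xi_{ij}\|_2^2\le\eta\int T_ih^{r-1}\le2\eta.\tag{7}$$

For $\xi\in L^2$, let $\widehat\xi=\begin{pmatrix}0&\xi^*\\ \xi&0\end{pmatrix}$ act on $\mathbb C\oplus L^2$. This operator is Hermitian and depends real-linearly on $\xi$. It satisfies $\|\widehat\xi\|=\|\xi\|_2$ and $\operatorname{tr}\widehat\xi^{\,2}=2\|\xi\|_2^2$. For $i\in J$ set
$$Z_i=(\eta\,\phi_i\otimes\phi_i)\oplus\bigoplus_{j\in P}\widehat{\xi_{ij}}.$$
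By (7),
$$\operatorname{tr}Z_i^2\le\eta^2+4\eta\le5\eta,\qquad\Big\|\sum_{i\in J}Z_i^2\Big\|\le\max\{\eta\|G\|,2\eta\}\le3\eta.$$
The signing theorem gives signs with $\|\sum_{i\in J}\sigma_iZ_i\|\le C_1\sqrt\eta$, where $C_1$ is absolute.

Put $a_i'=a_i+\eta\sigma_i$ for $i\in J$, and $a_i'=a_i$ otherwise. These weights lie in $2\eta\mathbb Z_{\ge0}$ and vanish outside $P$. The first block of the signed sum gives
$$\|G'-G\|\le C_1\sqrt\eta.$$
Let $d=h'-h=\eta\sum_{i\in J}\sigma_iT_i$. The other blocks give, for $j\in P$,
$$\int T_jh^{r-2}d^2=\Big\|\sum_{i\in J}\sigma_i\xi_{ij}\Big\|_2^2\le C_1^2\eta.$$
We have $|d|\le h$, and $(1+s)^r\le1+2^rs$ for $0\le s\le1$ by convexity. Hence $(h+d)^r\le h^r+2^rh^{r-1}|d|$. By Cauchy–Schwarz,
$$\int T_jh^{r-1}|d|\le\Big(\int T_jh^r\Big)^{1/2}\Big(\int T_jh^{r-2}d^2\Big)^{1/2}\le C_1\sqrt{2\eta}.$$
Thus $H'\le H+2^rC_1\sqrt{2\eta}$.

The sum of $\sqrt\eta$ over all stages is less than $3\lambda^{-1/2}$. If $C$ is large enough, the accumulated change of $G$ is at most $\delta/2$ and the accumulated increase of $H$ is at most $1$. This closes the induction and proves (5) and (6).

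**Step 2: families indexed by $\mathbb N$.** We pass to a limit, using an extra coordinate to keep mass from escaping to infinity.

Let $(u_l)_{l\ge1}$ be an orthonormal basis of $\mathcal H$, and put $g_i=\sum_l2^{-l}|\langle u_l,\phi_i\rangle|^2$. Then $\sum_ic_ig_i\le2$. Choose $t_i>0$ with $t_i\to\infty$ and $\sum_ic_it_ig_i\le\delta/2$.

Discard the indices with $g_i=0$ or $t_ig_i>1$, setting $a_i=0$ for them. Those of the first kind have $\phi_i=0$, and those of the second kind have total weight at most $\delta/2$. So discarding them costs at most $\delta/2$ in (5).

For the remaining indices let
$$\Phi_i=2^{-1/2}\big(\phi_i\oplus\sqrt{t_ig_i}\big)\in\mathcal H\oplus\mathbb C.$$
Then $\|\Phi_i\|\le1$ and $\|\sum_ic_i\Phi_i\otimes\Phi_i\|\le\frac12(2+\delta/2)\le2$. Apply Step 1, with accuracy $\delta/4$, to these vectors for $i\le N$. We obtain weights $a_i^N$, zero for $i>N$, which satisfy (6). The two diagonal blocks give
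$$\Big\|\sum_{i\le N}(a_i^N-c_i)\,\phi_i\otimes\phi_i\Big\|\le\delta/2,\qquad\sum_ia_i^Nt_ig_i\le1.\tag{8}$$

By the second inequality, $a_i^N$ takes finitely many values for each $i$. Along a subsequence, each $a_i^N$ is eventually equal to some $a_i$. Fatou's lemma gives (6). Moreover,
$$\sum_{i>M}a_i^N|\langle u_l,\phi_i\rangle|^2\le2^l\big/\inf_{i>M}t_i,$$
which tends to $0$ as $M\to\infty$, uniformly in $N$. Hence
$$\sum_ia_i^N|\langle f,\phi_i\rangle|^2\to\sum_ia_i|\langle f,\phi_i\rangle|^2$$
for every finite linear combination $f$ of the $u_l$. The first inequality in (8) therefore passes to the limit on a dense subspace, and then on $\mathcal H$. This proves (5). ∎

## 6. Proof of Theorem 1

Set
$$\alpha=\sqrt\theta,\qquad t=\frac1{1-\alpha}\le\frac2{1-\theta},\qquad r=2t,\qquad K_0=2\kappa K,\qquad 2\delta=\Big(\frac{\varepsilon}{5K_0^2}\Big)^t.$$
By Lemma 5(b), $|R|m^\alpha\le B:=b(2K)^t$. If the constant in Theorem 1 is large enough, then $\lambda/B$ exceeds the threshold in Proposition 7.

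Replacing $\mu$ by $B\mu$ divides the kernel $R$ by $B$. If we also replace $\lambda$ by $\lambda/B$, then $K$, the operators $R,A,D$ and their norms are unchanged. So we may assume that $|R|m^\alpha\le1$, hence $\|\phi_x\|\le1$, and that $\lambda$ itself exceeds the threshold.

**Choice of points.** The map $\mathcal Jf=\langle f,\phi_\cdot\rangle$ is an isometry from $\mathcal H$ into $L^2$. For any points and weights we have $R=\mathcal J\mathcal J^*$ and $U=\mathcal J(\sum_ic_i\phi_{x_i}\otimes\phi_{x_i})\mathcal J^*$. Thus
$$\|U-R\|_{L^2\to L^2}=\Big\|\sum_ic_i\,\phi_{x_i}\otimes\phi_{x_i}-\mathrm{Id}\Big\|.$$
Apply Theorem 2 with weight $m^\alpha$ and accuracy $\delta$, obtaining $(x_i,c_i)$. Put
$$T_i(y)=K_0^{-1}|R(x_i,y)|\,m(x_i,y)^\alpha.$$
By Lemma 5(a) and (4), the families $c_i$, $\phi_{x_i}$, $T_i$ satisfy the hypotheses of Proposition 7. Take the resulting weights $a_i$, repeat each point $\lambda a_i$ times, and reindex. From now on $A,D,U$ refer to this sequence, with all weights equal to $1/\lambda$. With $h=\lambda^{-1}\sum_iT_i$, we have
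$$\|U-R\|_{L^2\to L^2}\le2\delta,\qquad\int T_ih^r\le2\quad\text{for every }i.$$

**Boundedness.** For $1\le q\le r$ and any sequence $z$, Hölder's inequality gives
$$\int\Big(\lambda^{-1}\sum_i|z_i|T_i\Big)^q\le\lambda^{-1}\sum_i|z_i|^q\int T_ih^{q-1}\le2\lambda^{-1}\sum_i|z_i|^q.$$
Give each index mass $1/\lambda$. Then $z\mapsto\lambda^{-1}\sum_iz_iT_i$ has norm at most $2$ from $\ell^q$ to $L^q$. By duality, $F\mapsto(\int T_iF)_i$ has norm at most $2$ from $L^{q'}$ to $\ell^{q'}$.

If $|2/q-1|\le\alpha$, then both $q$ and $q'$ are at most $r$. If $u$ is $m^\alpha$-moderate, then
$$|R(x_i,y)|\max\Big\{\frac{u(y)}{u(x_i)},\frac{u(x_i)}{u(y)}\Big\}\le K_0T_i(y).$$
For all these spaces $L^q_u$, the operators $A$ and $D$ therefore have norm at most $2K_0=4\kappa K$, also with absolute values. This includes every space in the theorem. It also gives
$$\|U-R\|_{L^q_u\to L^q_u}\le4K_0^2+K\le5K_0^2.$$

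**Smallness.** Let $p$ and $w$ be as in the theorem. Define $q$ by $2/q-1=(2/p-1)/\alpha$, and let $u=w^{1/\alpha}$. Since $\theta=\alpha^2$, we have $|2/q-1|\le\alpha$, and $u$ is $m^\alpha$-moderate. Also $1/p=(1-\alpha)/2+\alpha/q$ and $w=u^\alpha$. Stein–Weiss interpolation [SW] between $L^2$ and $L^q_u$ yields
$$\|U-R\|_{L^p_w\to L^p_w}\le(2\delta)^{1-\alpha}(5K_0^2)^\alpha\le\varepsilon.\qquad∎$$

## 7. Proof of Theorem 3

In this section implicit constants depend on the frame, on $m$ and on the covering, but not on $L$. Put
$$\Gamma=|R|+\operatorname{osc},\qquad n_j=\lceil\mu(\Omega_j)\rceil\lesssim\mu(\Omega_j),\qquad M_j(x)=\sup_{z\in\Omega_j}|R(x,z)|m(x,z).$$
For $y,z\in\Omega_j$ we have $|R(x,z)|\le\Gamma(x,y)$, and hence $M_j(x)\le C_\Omega\Gamma(x,y)m(x,y)$. Integrating in $x$, or integrating over $y\in\Omega_j$ and summing in $j$, gives
$$\int M_j\lesssim1,\qquad\sum_jn_jM_j\lesssim1.\tag{9}$$
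The second bound holds everywhere by lower semicontinuity. In particular $|R|m$ is bounded, so (3) holds.

**Random sampling.** Let $\varphi_j=\chi_{\Omega_j}/\sum_l\chi_{\Omega_l}$. List each measure $n_j^{-1}\varphi_j\mu$ exactly $n_j$ times, obtaining measures $\mu_1,\mu_2,\dots$ with sum $\mu$. Their masses satisfy $1\lesssim\gamma_k\le1$. Put $N_k=M_j$ when $\mu_k$ comes from $\Omega_j$. Then $\int N_k\lesssim1$ and $\sum_kN_k\lesssim1$.

Let $\omega=(z_1,\dots,z_L)$ consist of independent points with law $\mu_k/\gamma_k$, and define
$$\Delta_{k\omega}(x,y)=\frac{\gamma_k}L\sum_{l=1}^LR(x,z_l)R(z_l,y)-\int R(x,z)R(z,y)\,d\mu_k(z).$$
Estimating the variance gives
$$\mathbb E|\Delta_{k\omega}(x,y)|\,m(x,y)\le L^{-1/2}N_k(x)N_k(y).$$
Define a nonnegative sequence $u_{k\omega}$ by
$$u_{k\omega}(n)=\iint N_n(x)\,|\Delta_{k\omega}(x,y)|\,m(x,y)\,dy\,dx.$$
Then $\mathbb Eu_{k\omega}(n)\lesssim L^{-1/2}\int N_nN_k$. So all row and column sums of the matrix $(\mathbb Eu_{k\omega}(n))_{n,k}$ are at most some $\tau$ with $0<\tau\lesssim L^{-1/2}$.

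The event $\|u_{k\omega}\|_{\ell^1}\le2\tau$ has probability at least $1/2$. The conditional mean of $u_{k\omega}$ on this event is coordinatewise at most $2\mathbb Eu_{k\omega}$. Approximate this mean in $\ell^1$, within $2^{-k}\tau$, by a finite convex combination $\sum_\omega p_{k\omega}u_{k\omega}$ of outcomes in the event. Then
$$\sum_{k,\omega}p_{k\omega}u_{k\omega}(n)\le3\tau\qquad\text{for all }n.$$

**Selection.** We claim that one of these finitely many outcomes, $\omega_k$, can be chosen for each $k$ so that
$$\sum_ku_{k\omega_k}(n)\le7\tau\qquad\text{for all }n.\tag{10}$$
By a diagonal argument it suffices to treat finitely many $k$. We follow Beck and Fiala [BF].

Call a variable $p_{k\omega}$ *floating* if it lies in $(0,1)$. Call $n$ *active* if the sum of $u_{k\omega}(n)$ over the floating variables exceeds $4\tau$. Suppose there are $s>0$ floating variables. Fewer than $s/2$ indices $n$ are active, and at most $s/2$ indices $k$ have a floating variable. So we can move the floating variables along a line, preserving every sum $\sum_\omega p_{k\omega}=1$ and the sum $\sum_{k,\omega}p_{k\omega}u_{k\omega}(n)$ for every active $n$, until another variable reaches $0$ or $1$.

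Repeat until no variable is floating. Once $n$ is inactive, its sum changes by at most $4\tau$ in total. This proves (10).

**Conclusion.** Use the points of $\omega_k$ with weights $\gamma_k/L$. Then $U-R=\sum_k\Delta_{k\omega_k}$, and $\Delta_{k\omega}=R\Delta_{k\omega}$. For each $x$ there is an $n$ with $|R(x,\cdot)|m(x,\cdot)\le N_n$. Hence
$$\int|U-R|(x,y)\,m(x,y)\,dy\le\sum_ku_{k\omega_k}(n)\le7\tau.$$
Since $U-R$ is Hermitian, $\|U-R\|_m\le7\tau\le\varepsilon$ when $C_0$ is large enough.

The points chosen for $\Omega_j$ have equal weights, of total at most $\mu(\Omega_j)$. Therefore
$$\sum_j\overline{(AF)}_j\,\chi_{\Omega_j}\lesssim\Gamma^*|F|,\qquad|Da|\le\Gamma\Big(\sum_j\bar a_j\chi_{\Omega_j}\Big),$$
where the bar denotes the mean defined in Theorem 3. The same estimates hold with $|R|$ in place of $R$. Thus $A$ and $D$ are bounded. ∎

## 8. Proof of Theorem 4

**The frame.** Let $\mathcal T$ be the rooted tree in which a vertex $s$ of depth $k$ has $N_s=k+2$ children. Let $\mathcal H=\ell^2(\mathcal T)$, with unit vectors $\mathbf e_s$. Let $P_s$ be the orthogonal projection onto the vectors that are supported on the children of $s$ and have sum zero.

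Let $X$ be the discrete set of non-root vertices. For a child $x$ of $s$, put
$$\mu(\{x\})=1/N_s,\qquad\psi_x=\mathbf e_s+2P_s\mathbf e_x.$$
The vectors $P_s\mathbf e_x$ sum to zero over the children of $s$. Hence
$$S=\mathrm{Id}+\sum_s\frac4{N_s}P_s,\qquad S^{-1}=\mathrm{Id}-\sum_s\frac4{N_s+4}P_s,$$
and $\{\psi_x\}$ is a bounded continuous frame.

The absolute row and column sums of $S^{-1}$ are at most $3$. Also
$$\sum_s|\psi_x(s)|\le5,\qquad\sum_x\mu(\{x\})|\psi_x(s)|\le3.$$
So $R=VS^{-1}V^*$ satisfies $K\le45$. The same bounds show that $V$ maps $\ell^p(\mathcal T)$ into $L^p$ with $RV=V$, for $1\le p\le\infty$.

**A function vanishing on the sample.** Suppose $\{\psi_{x_i}\}$ has Bessel bound $L$. Testing on $\mathbf e_s$ shows that at most $L$ children of any vertex $s$ are sampled.

Choose a vertex with at least $2L+2$ children. Give two of its unsampled children the values $f=1$ and $f=-1$. Continue downwards as follows. If $f(s)\ne0$ and $s$ has $l$ sampled children, give them the value $-f(s)/2$, and give $l$ unsampled children the value $f(s)/2$. Set $f=0$ at all other vertices.

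The values of $f$ on the children of any vertex sum to zero. So for a child $x$ of $s$,
$$Vf(x)=f(s)+2f(x).$$
This vanishes at every sampled $x$, and equals $\pm2$ at the two starting vertices. The function $f$ is bounded, and for finite $p>1+\log_2L$,
$$\|f\|_p^p\le2\sum_{k\ge0}(2L\cdot2^{-p})^k<\infty.$$
Thus $F=Vf$ has the required properties.

**Consequences.**

1. If $A$ and $D$ are both bounded for $p=1$, or both for $p=\infty$, then duality and interpolation show that the sample is Bessel. The resulting $F\in R(L^\infty)$ shows that $A$ is not injective on $R(L^\infty)$. It also defines a nonzero functional on $R(L^1)$ that annihilates every $R_{x_i}$, so $D$ does not map onto $R(L^1)$. Hence $U$ is invertible on neither space.

2. Theorem 1 with $p=2$ and $w=1$ gives $\sum_i|\langle f,\psi_{x_i}\rangle|^2\le2\lambda\langle Sf,f\rangle$. Take $f=\mathbf e_s$, and note that $\langle S\mathbf e_s,\mathbf e_s\rangle\to1$ as the depth of $s$ grows. Every sufficiently deep vertex therefore has at most $2\lambda$ sampled children. This is all that the construction needs, provided we start deep enough. Injectivity of $A$ at $p=2/(1-\theta)$ thus forces $4\lambda\ge2^{2/(1-\theta)}$. A single sequence working for all $1<p<\infty$ would be Bessel, contradicting the first assertion of the theorem.

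3. If $\inf_i\mu(Q_i)>0$, boundedness of $A$ for $Y=L^2$ makes the sample Bessel. It then fails for $Y=L^\infty$. ∎
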